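\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, titlesec, hyperref}
\usepackage[margin=1in]{geometry}
\titlelabel{\thetitle.\quad}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\sq}{s_{\text{quad}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large \textbf{Arbitrage-Freeness Follows from a Weighted Average}}

\vspace{.2cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Neyman and Roughgarden found a way to pay $m$ experts for forecasts over $n$ outcomes so that honesty is each expert's unique best strategy and no coalition can earn a riskless profit. Their contract function has a parameter $\alpha$, and their theorem covers $\alpha < 0$ and $\alpha \ge 2(m-1)^2 n$, with separate estimates for the two ranges. We give a short proof that covers both ranges at once: any riskless profit expresses $\alpha$ as a weighted average of numbers in $[0, 2(m-1)^2 n)$. The argument also leads to the exact range. For $m \ge 3$, the contract function is arbitrage-free if and only if $\alpha < 0$ or $\alpha \ge 2m(m-2)n$.
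\end{abstract}

\section{Introduction}
Imagine that a company asks two analysts how likely it is that a shipment will be late. To encourage honest answers, it pays them by Brier's quadratic scoring rule \cite{brier50}: an analyst who gave probability $p$ to what actually happens earns $1 - 2(1-p)^2$. Acting alone, each analyst does best in expectation by telling the truth. Acting together, they can do better. If their beliefs are 20\% and 80\%, then honest reports earn them a total of $0.92 - 0.28 = 0.64$, whether or not the shipment is late. If both report 50\%, they earn a total of $1$ either way.

A riskless joint profit of this kind is known as \emph{arbitrage}. Chun and Shachter \cite{cs11} asked whether it can be prevented, without losing strict incentives for honesty, by letting each expert's payment depend on everyone's reports. Neyman and Roughgarden \cite{nr22} showed that it can. They gave an explicit family of payment schemes with a real parameter $\alpha$, and proved that arbitrage is impossible when $\alpha$ is negative and also when $\alpha$ is large enough. For each of these ranges, their proof selects an outcome and shows by a chain of estimates that the coalition loses money if that outcome occurs.

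We give a simpler proof of the full theorem, in which no losing outcome has to be found. We add up the coalition's gains over the outcomes twice, once with weights and once without. The ratio of the two sums is a fixed multiple of $\alpha$. If no gain is negative, this ratio is an average of the weights, which bounds $\alpha$ on both sides. The proof loses so little that, together with two examples, it tells us exactly which values of $\alpha$ prevent arbitrage.

\section{Related Work}
French \cite{french85} noticed that experts who are scored separately can profit by coordinating, and Chun and Shachter \cite{cs11} showed that this happens under every strictly proper scoring rule. Freeman et al.\ \cite{fppw20} prevented arbitrage in two relaxed settings: one keeps reports away from $0$ and $1$, and the other weakens strict properness. More recently, Edwards \cite{edwards24} proposed randomized mechanisms aimed at collusion that is profitable in expectation. That paper does not reprove the theorem considered here.

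The closest work is that of Neyman and Roughgarden \cite{nr22}, which is also presented in Neyman's thesis \cite[Chapter 4]{neyman24}. Theirs is the only earlier proof that we know. The contract function and Theorem~\ref{thm:main} are due to them. So are the treatment of a lone expert and the observation that differences of squares make a coalition's total reward depend only on the sum of its reports. Our Equation~\ref{eq:gain}, which we derive from scratch, is a regrouping of their formula for a coalition's gain. Our contribution is this regrouping and the two sums in Equation~\ref{eq:sums}. These replace both cases of their general proof \cite[Appendix A]{nr22}, including the choices of extremal outcomes, the term-by-term bounds, and the analysis of equality.

Ruling out arbitrage by weighting outcomes is a classical idea. It is the easy direction of Stiemke's lemma \cite{stiemke15}, and of the theorem in finance that relates absence of arbitrage to positive state prices. Our proof invokes neither result, but Remark~\ref{rem:prices} explains the connection.

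\section{Preliminaries}
Throughout, there are $m \ge 2$ experts and $n \ge 2$ outcomes. We write $\Delta_n$ for the set of probability vectors in $\RR^n$ and $\delta_j$ for the one concentrated on outcome $j$. Norms and inner products are Euclidean.

\paragraph{Scoring rules} A \emph{scoring rule} pays $s(\vect{p}; j)$ for a report $\vect{p} \in \Delta_n$ when outcome $j$ occurs. It is \emph{strictly proper} if, for each belief $\vect{b} \in \Delta_n$, the expected payment $\sum_j b_j s(\vect{p}; j)$ has $\vect{p} = \vect{b}$ as its only maximizer. The \emph{quadratic scoring rule} is
\[\sq(\vect{p}; j) := 1 - \norm{\vect{p} - \delta_j}^2 = 2p_j - \norm{\vect{p}}^2.\]
Its expected payment is $\norm{\vect{b}}^2 - \norm{\vect{p} - \vect{b}}^2$, so it is strictly proper. Factoring a difference of squares gives
\begin{equation} \label{eq:diff}
\sq(\vect{q}; j) - \sq(\vect{p}; j) = 2(q_j - p_j) - \ip{\vect{q} - \vect{p}}{\vect{q} + \vect{p}}.
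\end{equation}

\paragraph{Contract functions} A \emph{contract function} $\Pi$ pays expert $i$ a real amount $\Pi_i(\vect{P}; j)$, where $\vect{P} = (\vect{p}_1, \dots, \vect{p}_m) \in (\Delta_n)^m$ is the profile of reports and $j$ is the outcome. It is \emph{strictly proper} if each expert faces a strictly proper scoring rule however the other reports are fixed.

Following \cite{fppw20, nr22}, an \emph{arbitrage} consists of a coalition $C \subseteq [m]$ and profiles $\vect{P}, \vect{Q}$ that agree outside $C$, such that the coalition's gain
\[\sum_{i \in C} \bigl(\Pi_i(\vect{Q}; j) - \Pi_i(\vect{P}; j)\bigr)\]
is nonnegative for every $j$ and positive for at least one $j$. If there is no arbitrage, $\Pi$ is \emph{arbitrage-free}.

\section{A Short Proof of Arbitrage-Freeness} \label{sec:proof}
Let $\overline{\vect{p}}_{-i}$ be the average of the $m - 1$ reports other than $\vect{p}_i$, and let $\overline{p}_{-i,j}$ be its $j$-th coordinate. For $\alpha \in \RR$, Neyman and Roughgarden's contract function is
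\begin{equation} \label{eq:contract}
\Pi_i(\vect{P}; j) = \sq(\vect{p}_i; j) - (m-1)^2 \sq(\overline{\vect{p}}_{-i}; j) + \alpha \overline{p}_{-i,j}.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{nr22}}] \label{thm:main}
If $\alpha < 0$ or $\alpha \ge 2(m-1)^2 n$, then the contract function in Equation~\ref{eq:contract} is strictly proper and arbitrage-free.
\end{theorem}

The idea is that an arbitrage reveals the value of $\alpha$: up to a fixed factor, it is the average of the coordinates of a nonnegative vector $\vect{w}$, weighted by the coalition's gains.

\begin{proof}
Only the first term of $\Pi_i$ involves $\vect{p}_i$, so $\Pi$ is strictly proper. In particular, a lone expert who moves from $\vect{p}_i$ to $\vect{q}_i \neq \vect{p}_i$ loses in expectation under $\vect{p}_i$, and hence loses under some outcome. Any arbitrage $(C, \vect{P}, \vect{Q})$ therefore has $k := |C| \ge 2$. Given one, we show that $0 \le \alpha < 2(m-1)^2 n$.

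Put $a = \alpha/(m-1)$ and
\[\vect{d}_i = \vect{q}_i - \vect{p}_i, \quad \vect{r}_i = \vect{q}_i + \vect{p}_i, \quad \vect{v} = \sum_{i=1}^m \vect{d}_i, \quad \vect{t} = \sum_{i=1}^m \vect{r}_i, \quad \vect{w} = \vect{t} - \frac{1}{k-1} \sum_{i \in C} \vect{r}_i.\]
Each $\vect{r}_i$ has nonnegative coordinates that sum to $2$. Since $k \ge 2$, the coordinates of $\vect{w}$ are also nonnegative, and their sum is
\[W = 2m - \frac{2k}{k-1} = 2(m-1) - \frac{2}{k-1}.\]

The averages $\overline{\vect{q}}_{-i}$ and $\overline{\vect{p}}_{-i}$ have difference $(\vect{v} - \vect{d}_i)/(m-1)$ and sum $(\vect{t} - \vect{r}_i)/(m-1)$. By Equation~\ref{eq:diff}, expert $i$'s gain under outcome $j$ is thus
\[2d_{i,j} + \bigl(a - 2(m-1)\bigr)(v_j - d_{i,j}) + \underbrace{\ip{\vect{v} - \vect{d}_i}{\vect{t} - \vect{r}_i} - \ip{\vect{d}_i}{\vect{r}_i}}_{=\ \ip{\vect{v} - \vect{d}_i}{\vect{t}} - \ip{\vect{v}}{\vect{r}_i}}.\]
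Sum this over $i \in C$, divide by $k - 1$, and call the result $g_j$. Only members of $C$ move, so $\sum_{i \in C} \vect{d}_i = \vect{v}$ and $\sum_{i \in C} (\vect{v} - \vect{d}_i) = (k-1)\vect{v}$. Hence
\begin{equation} \label{eq:gain}
g_j = (a - W) v_j + \ip{\vect{v}}{\vect{w}}.
\end{equation}
As $\sum_j v_j = 0$ and $\sum_j w_j = W$, we obtain
\begin{equation} \label{eq:sums}
\sum_j g_j = n \ip{\vect{v}}{\vect{w}} \qquad \text{and} \qquad \sum_j g_j w_j = a \ip{\vect{v}}{\vect{w}}.
\end{equation}
In an arbitrage the $g_j$ are nonnegative and not all zero, so
\begin{equation} \label{eq:average}
\frac{\alpha}{(m-1)n} = \frac{a}{n} = \frac{\sum_j g_j w_j}{\sum_j g_j}
\end{equation}
is a weighted average of the $w_j$. Since $0 \le w_j \le W < 2(m-1)$, it follows that $0 \le \alpha < 2(m-1)^2 n$.
\end{proof}

\begin{remark} \label{rem:prices}
Equations~\ref{eq:gain} and~\ref{eq:sums} hold for every $\alpha$ and every deviation by a coalition of size at least $2$, profitable or not. For $\alpha$ as in Theorem~\ref{thm:main}, the numbers $\pi_j = (a/n - w_j)/(a - W)$ are positive, sum to $1$, and satisfy $\sum_j \pi_j g_j = 0$. They are state prices at which the deviation is a fair bet. Moreover, if $\vect{v} \neq \vect{0}$ then the $v_j$ are not all equal, and neither are the $g_j$, so some $g_j$ is negative. This recovers a further fact from \cite{nr22}: a coalition that changes its average report loses under some outcome.
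\end{remark}

Equation~\ref{eq:average} also points to the exact threshold for $\alpha$, because $W$ is largest when the coalition contains every expert. The details, and the matching examples, are in the appendix.

\begin{theorem} \label{thm:sharp}
For $m \ge 3$, the contract function in Equation~\ref{eq:contract} is arbitrage-free if and only if $\alpha < 0$ or $\alpha \ge 2m(m-2)n$. For $m = 2$, it is arbitrage-free for every $\alpha$.
\end{theorem}

\section{Future Directions Beyond the Quadratic Rule}
Our proof relies on Equation~\ref{eq:diff}, which is special to the quadratic score. State prices make sense for any payment scheme, so they may help with a question that we do not address.

\begin{question}
Let $m \ge 3$. For which strictly proper scoring rules $s$ can one obtain an arbitrage-free contract function by adding to each $s(\vect{p}_i; j)$ a payment that depends only on the outcome and the other experts' reports?
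\end{question}

\appendix
\section{Details of the Exact Range in Section~\ref{sec:proof}}
Nothing in this appendix is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We keep the notation of the proof of Theorem~\ref{thm:main}. If $m = 2$, an arbitrage would have $k = 2$ and $\vect{w} = \vect{0}$. Equation~\ref{eq:sums} would then give $\sum_j g_j = 0$, a contradiction. From now on let $m \ge 3$, and write $\mu = m(m-2) = (m-1)^2 - 1$.

Suppose that there is an arbitrage. By Equation~\ref{eq:average} and $k \le m$,
\[0 \le \frac{\alpha}{(m-1)n} \le \max_j w_j \le W \le 2(m-1) - \frac{2}{m-1} = \frac{2\mu}{m-1}.\]
Thus $0 \le \alpha \le 2\mu n$. If $\alpha = 2\mu n$, then the last two inequalities are equalities. This forces $k = m$, and forces $\vect{w} = \frac{m-2}{m-1} \sum_i (\vect{p}_i + \vect{q}_i)$ to be supported on a single outcome $j$. Every report in $\vect{P}$ and $\vect{Q}$ is then $\delta_j$, so nothing is gained. Hence $0 \le \alpha < 2\mu n$.

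It remains to exhibit an arbitrage for each $\alpha$ in this interval.

\medskip
\textbf{Case 1:} $\alpha = 0$. (Failure at this value was already noted in \cite{nr22}.) Let two experts move from $\delta_2$ to $\delta_1$ while all others report $\delta_1$. Then $\vect{v} = 2(\delta_1 - \delta_2)$ and $\vect{w} = 2(m-2)\delta_1$. Equation~\ref{eq:gain} gives $g_j = 2(m-2)(v_1 - v_j)$, which is zero for $j = 1$ and positive for $j \neq 1$.

\medskip
\textbf{Case 2:} $0 < \alpha < 2\mu n$. When all experts report the same $\vect{p}$, each is paid
\[-\mu \, \sq(\vect{p}; j) + \alpha p_j = \mu \norm{\vect{p}}^2 + (\alpha - 2\mu) p_j.\]
Let them all move from $\vect{p} = (1 - (n-1)\epsilon, \epsilon, \dots, \epsilon)$ to $\delta_1$. Since $1 - \norm{\vect{p}}^2 = (n-1)\epsilon(2 - n\epsilon)$, each expert gains
\[(n-1)\epsilon \, (\alpha - \mu n \epsilon) \quad \text{if } j = 1, \qquad \epsilon \, \bigl(2\mu n - \alpha - \mu n (n-1) \epsilon\bigr) \quad \text{if } j \neq 1.\]
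Both amounts are positive for sufficiently small $\epsilon > 0$.
\end{proof}
\end{document}
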